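\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\partial}
\newcommand{\jj}{\mathrm{i}}
\newcommand{\br}[1]{\langle #1\rangle}

\title{A short proof of the nonrelativistic asymptotics\\ of solitary waves in the Soler model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Boussa\"id and Comech on small solitary waves of the Dirac equation in $\R^n$, $n\ge1$, with the nonlinearity $f(\psi^*\beta\psi)\beta\psi$, where $f(\tau)=|\tau|^k+o(|\tau|^k)$ is merely continuous. We measure the correction to the Schr\"odinger groundstate by the supremum of its ratio to the groundstate. A single fixed point argument then yields existence, positivity of $\psi^*\beta\psi$, sharp decay, and the error estimates. For $f$ continuously differentiable away from zero, the same setting gives their results on uniqueness, dependence on the frequency, and monotonicity of the charge, including the critical case $k=2/n$.
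\end{abstract}

\section{Introduction}

Solitary waves of the equation
\begin{equation}\label{nld}
\jj\p_t\psi=D_m\psi-f(\bar\psi\psi)\beta\psi,
\qquad \psi(t,x)\in\C^N,\quad x\in\R^n,\quad \bar\psi=\psi^*\beta,
\end{equation}
were computed for $n=3$ by Soler \cite{Soler}. Existence proofs by shooting and by variational methods are in \cite{CV} and \cite{ES}. Ounaies \cite{Ounaies} proposed to obtain waves with frequency $\omega$ just below the mass $m$ by perturbing the groundstate of the nonlinear Schr\"odinger equation (NLS). Guan \cite{Guan} observed that for $f(\tau)=|\tau|^k$ with $k<1$ the contraction estimate fails near the cone $\bar\psi\psi=0$, and she treated $n=3$, $1\le k<2$. Integer powers are considered in \cite{CGG}, and a related construction for a Dirac--Klein--Gordon system is in \cite{LRN}.

The general result is due to Boussa\"id and Comech \cite{BC}, and it underlies their work on spectral stability \cite{BC2}. They first apply the Schauder theorem in a space whose weight decays more slowly than the groundstate. Smallness in that space does not control the sign of $\bar\psi\psi$ at infinity. They recover the sign from trapping regions in the phase plane, obtain pointwise bounds by asymptotic integration of the equations for the wave and for the correction, and then repeat the estimates to improve the rate. We know of no other proof in this generality.

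Our purpose is to remove all the steps that follow the fixed point theorem. Let $R$ be the groundstate. We look for a correction $z$ in the set
\[
|z(t)|\le\rho R(t),\qquad t\ge0,
\]
with $\rho$ small. On this set the profile divided by $R$ stays in a fixed rectangle away from the cone, where the leading part of the nonlinearity is smooth for every $k>0$. By homogeneity, the nonlinear terms carry the factor $R^{1+2k}$. The Green function of the linearized system is bounded by $CR(t)/R(s)$, so it turns this factor back into $R$.

This argument cannot absorb an error term of size $\epsilon^2R$, where $\epsilon^2=m^2-\omega^2$: the Green operator may turn it into $\epsilon^2tR$. Such terms are present in the equation for the correction in \cite{BC}. We avoid them by scaling the two components so that the linear part of the system does not depend on $\omega$.

The ingredients are classical. Our norm is the order-unit norm from the theory of positive operators \cite{Kras,Amann}, and our scaling is the one visible in the explicit one-dimensional solitary waves (see e.g.\ \cite[Section 5]{ARSV}). From \cite{BC} we take the radial Ansatz, the idea of using the Schauder theorem, and the use of the NLS scaling identity in the critical case, but none of its lemmas. Besides textbook analysis, we rely on the existence and nondegeneracy of $R$, which \cite{BC} also quotes, and on Levinson's theorem for a scalar linear equation.

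The results are stated in Section~\ref{s-results}. The main one, Theorem~\ref{t1}, is proved in Section~\ref{s-c}. Theorem~\ref{t2} is proved in Section~\ref{s-c1} (uniqueness and regularity) and Section~\ref{s-vk} (the charge). Appendix~\ref{s-nls} contains the facts on NLS that we need.

\subsection*{Notations}

We write $D_m=-\jj\bm\alpha\cdot\nabla+m\beta$, with $m>0$, $N=2^{[(n+1)/2]}$, and
\[
\beta=\begin{bmatrix}I_{N/2}&0\\0&-I_{N/2}\end{bmatrix},\qquad
\alpha^j=\begin{bmatrix}0&\sigma_j^*\\ \sigma_j&0\end{bmatrix},\qquad
\sigma_j^*\sigma_l+\sigma_l^*\sigma_j=\sigma_j\sigma_l^*+\sigma_l\sigma_j^*=2\delta_{jl}.
\]
The charge is $Q(\phi)=\|\phi\|_{L^2}^2$. We put $r=|x|$, $\br t=(1+t^2)^{1/2}$, and $p=1+2k$. As an argument of a profile, $t$ denotes the rescaled radius.

A number $\gamma\in(0,1)$ is fixed arbitrarily. Constants $C$ may depend on $n,m,f,\gamma$, but not on $\omega$. The relation $a\asymp b$ means $C^{-1}b\le a\le Cb$.

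\section{Main results}\label{s-results}

Let $n\ge1$ and $k>0$, with $k<2/(n-2)$ if $n\ge3$. Let $R(|x|)$ be the positive radial decaying solution of
\begin{equation}\label{nls}
-\Delta R+R=R^p,\qquad x\in\R^n.
\end{equation}
The limiting profile $\hat W=(\hat V,\hat U)$ is given by
\[
\hat V(t)=(2m)^{-\frac1{2k}}R(|t|),\qquad \hat U(t)=-\frac{\hat V'(t)}{2m},\qquad t\in\R.
\]
Fix a unit vector $\bm n\in\C^{N/2}$. With $\epsilon=\sqrt{m^2-\omega^2}$, we consider profiles
\begin{equation}\label{ansatz}
\phi_\omega(x)=\begin{bmatrix}v(r)\,\bm n\\ \jj u(r)\,\frac xr\cdot\bm\sigma\,\bm n\end{bmatrix},
\qquad
v(r)=\epsilon^{\frac1k}V(\epsilon r,\epsilon),\quad
u(r)=\epsilon^{1+\frac1k}U(\epsilon r,\epsilon).
\end{equation}
Here $V(\cdot,\epsilon)$ and $U(\cdot,\epsilon)$ are real and continuous on $\R$, with $V$ even and $U$ odd; in particular, $u(r)\to0$ as $r\to0$. We write $W=(V,U)$ and $\tilde W=(\tilde V,\tilde U)=W-\hat W$.

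\begin{theorem}\label{t1}
Let $f\in C(\R)$ be real-valued, with $f(\tau)=|\tau|^k+o(|\tau|^k)$ as $\tau\to0$.
\begin{enumerate}
\item There is $\omega_0\in(m/2,m)$ such that for each $\omega\in(\omega_0,m)$ equation \eqref{nld} has a solution $\phi_\omega(x)e^{-\jj\omega t}$ with $\phi_\omega\in H^1(\R^n,\C^N)$ of the form \eqref{ansatz}, and
\[
\|e^{\gamma\br t}\tilde W(\cdot,\epsilon)\|_{H^1(\R)}\le Ch(\epsilon),
\qquad\text{where}\quad \lim_{\epsilon\to0}h(\epsilon)=0.
\]
\item There is $\epsilon_1\in\big(0,\sqrt{m^2-\omega_0^2}\,\big)$ such that for $\epsilon\in(0,\epsilon_1)$
\[
\epsilon_1|U|\le\tfrac12V\quad\text{on }\R,\qquad
\bar\phi_\omega\phi_\omega\ge\tfrac12|\phi_\omega|^2>0\quad\text{on }\R^n.
\]
\item For $\epsilon\in(0,\epsilon_1)$ and $t\in\R$,
\[
|\tilde V|+|\tilde U|\le Ch(\epsilon)\hat V(t),\qquad
|V|+|U|\le C\br t^{-(n-1)/2}e^{-|t|}.
\]
\item One has $\|\phi_\omega\|_{L^\infty}\asymp\epsilon^{\frac1k}$ and $\|\phi_\omega\|_{L^2}\asymp\epsilon^{\frac1k-\frac n2}$.
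\item If $f(\tau)=|\tau|^k+O(|\tau|^K)$ with $K>k$, then parts 1 and 3 hold with
\[
h(\epsilon)=\epsilon^{2\varkappa},\qquad \varkappa=\min(1,K/k-1).
\]
\end{enumerate}
\end{theorem}

\begin{theorem}\label{t2}
Suppose in addition that $f\in C^1(\R\setminus\{0\})$ and that, for some $K>k$,
\begin{equation}\label{f-c1}
\big|f(\tau)-|\tau|^k\big|+\big|\tau f'(\tau)-k|\tau|^k\big|\le C|\tau|^K,\qquad 0<|\tau|\le1.
\end{equation}
There are $\eta>0$ and $\epsilon_2\in(0,\epsilon_1)$ such that, for $\epsilon\in(0,\epsilon_2)$, the wave from Theorem~\ref{t1} is the only solitary wave of the form \eqref{ansatz} with $|\tilde W(t,\epsilon)|\le\eta e^{-\gamma|t|}$. It has the following properties.
\begin{enumerate}
\item $\phi_\omega\in H^2(\R^n,\C^N)$, the map $\omega\mapsto\phi_\omega\in H^1(\R^n,\C^N)$ is $C^1$, and, with some $c>0$,
\begin{equation}\label{derivs}
\|e^{\gamma\br t}\p_\epsilon\tilde W\|_{H^1(\R)}=O(\epsilon^{2\varkappa-1}),\qquad
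\|\p_\omega\phi_\omega\|_{L^2}^2=c\,\epsilon^{\frac2k-n-4}\big(1+O(\epsilon^{2\varkappa})\big).
\end{equation}
\item For $\omega$ close to $m$, one has $\p_\omega Q(\phi_\omega)<0$ if $k<2/n$, and also if $k=2/n$ and $K>4/n$. One has $\p_\omega Q(\phi_\omega)>0$ if $k>2/n$.
\end{enumerate}
\end{theorem}

Since $H^1(\R)\subset L^\infty(\R)$ and $\gamma$ is arbitrary, the uniqueness statement applies, for small $\epsilon$, to every family as in Theorem~\ref{t1}~(1).

\begin{remark}
These are Theorems 2.1 and 2.2 of \cite{BC}, with two exponents of the arXiv text corrected. The $L^2$ bound is printed there as $O(\epsilon^{1/k-2/n})$. For $n\le2$ this follows from part 4 above, while for $n\ge3$ it is incompatible with part 3. The second exponent in \eqref{derivs} is printed as $2/k-n$, because the computation uses $\epsilon/\omega$ in place of $|d\epsilon/d\omega|=\omega/\epsilon$.
\end{remark}

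\section{Construction of solitary waves. The case $f\in C$}\label{s-c}

\subsection{Rescaling}

For $x\ne0$, the Ansatz \eqref{ansatz} gives $\bar\phi_\omega\phi_\omega=v^2-u^2$ and $|\phi_\omega|^2=v^2+u^2$, and it reduces \eqref{nld} to
\begin{equation}\label{radial}
u'+\frac{n-1}ru+\lambda v=f(v^2-u^2)v,\qquad v'+\mu u=f(v^2-u^2)u,
\end{equation}
where $\lambda=m-\omega$ and $\mu=m+\omega$. Our small parameter is
\[
\delta=\frac\lambda\mu\asymp\epsilon^2,\qquad\text{so that}\quad
\lambda=\frac{2m\delta}{1+\delta}=\epsilon\sqrt\delta,\qquad
\mu=\frac{2m}{1+\delta}=\frac\epsilon{\sqrt\delta}.
\]
Write $f(\tau)=|\tau|^k(1+g(\tau))$, with $g\in C(\R)$ and $g(0)=0$. Define $w=(a,b)$ by
\[
v(r)=\lambda^{\frac1{2k}}a(\epsilon r),\qquad u(r)=\lambda^{\frac1{2k}}\sqrt\delta\,b(\epsilon r).
\]
Then \eqref{radial} is equivalent to
\begin{equation}\label{scaled}
A_0w=(1+g(\tau))F_\delta(w),\qquad \tau=\lambda^{1/k}(a^2-\delta b^2),
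\end{equation}
where
\[
A_0=\begin{bmatrix}1&\p_t+\frac{n-1}t\\-\p_t&-1\end{bmatrix},\qquad
F_\delta(a,b)=|a^2-\delta b^2|^k\begin{bmatrix}a\\-\delta b\end{bmatrix}.
\]
By \eqref{nls}, the pair $\hat w=(R,-R')$ solves $A_0\hat w=F_0(\hat w)$. Put $w=\hat w+z$ and
\[
A=A_0-DF_0(\hat w)=A_0-\operatorname{diag}(pR^{2k},0).
\]
Equation \eqref{scaled} becomes
\begin{equation}\label{main}
Az=G(\delta,z):=(1+g(\tau))F_\delta(\hat w+z)-F_0(\hat w)-DF_0(\hat w)z.
\end{equation}

We call $z=(z_1,z_2):[0,\infty)\to\R^2$ \emph{admissible} if it is bounded and continuous, is $C^1$ for $t>0$, and satisfies $z_2(0)=0$. We use the norms
\[
\|z\|_X=\sup_{t\ge0}\frac{|z(t)|}{R(t)},\qquad \|z\|_{X^1}=\|z\|_X+\|z'\|_X.
\]
The Banach space $X$ consists of continuous $z$ with $\|z\|_X<\infty$. The Banach space $X^1$ consists of $z\in C^1([0,\infty),\R^2)$ with $z_2(0)=0$ and $\|z\|_{X^1}<\infty$. By Lemma~\ref{l-nls}, $\hat w\in X^1$.

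\subsection{The linear and the nonlinear estimate}

\begin{lemma}\label{l-green}
There is a matrix kernel satisfying
\begin{equation}\label{kernel}
|\Gamma(t,s)|\le C\min\Big(1,\frac{R(t)}{R(s)}\Big),\qquad t,s>0,
\end{equation}
such that, for every continuous integrable $\xi:[0,\infty)\to\R^2$, the function $\Gamma\xi=\int_0^\infty\Gamma(\cdot,s)\xi(s)\,ds$ is the unique admissible solution of $Az=\xi$. Moreover,
\begin{equation}\label{gain}
\|\Gamma\xi\|_{X^1}\le C\sup R^{-p}|\xi|.
\end{equation}
\end{lemma}

\begin{proof}
Take $y_0,y_1$ from Lemma~\ref{l-nls}. The columns $Y_j=(y_j,-y_j')$ solve $AY_j=0$. Set
\[
\Gamma(t,s)=s^{n-1}\begin{cases}Y_1(t)Y_0(s)^T,&s<t,\\ Y_0(t)Y_1(s)^T,&s\ge t.\end{cases}
\]
From \eqref{y-bounds}, together with $s/t\le\br s/\br t$ for $s<t$, we get
\[
|\Gamma(t,s)|\le Ce^{-|t-s|}\big(\br s/\br t\big)^{(n-1)/2}.
\]
The right side is bounded, since $\br s/\br t\le1+|t-s|$. It is also at most $CR(t)/R(s)$, by \eqref{r-bounds} and $e^{-|t-s|}\le e^{s-t}$. This proves \eqref{kernel}.

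Let $z=\Gamma\xi$. The coefficient of $\p_t$ in $A$ is $J=\left[\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right]$, so \eqref{wronskian} gives
\[
Az=t^{n-1}J\big(Y_1Y_0^T-Y_0Y_1^T\big)\xi=-J^2\xi=\xi.
\]
By \eqref{kernel}, $z$ is bounded. As $t\to0$, the integral over $s<t$ tends to zero, and the integral over $s>t$ tends to a multiple of $Y_0(0)=(1,0)$. Thus $z$ is admissible.

An admissible solution of $Az=0$ is bounded, hence equals $cY_1$ for some constant $c$. By \eqref{wronskian}, $c=t^{n-1}(y_0'z_1+y_0z_2)$, which tends to zero as $t\to0$. This proves uniqueness.

Finally, let $|\xi|\le R^p$ and $z=\Gamma\xi$. Then $|z(t)|\le CR(t)\int_0^\infty R^{2k}\,ds\le CR(t)$. With $B=\xi_1-(1-pR^{2k})z_1$, the equation gives
\[
z_1'=-z_2-\xi_2,\qquad z_2'=B-(n-1)\frac{z_2}t,\qquad \frac{z_2(t)}t=\int_0^1B(st)s^{n-1}\,ds.
\]
Using the last formula for $t\le1$, we see that $z'$ is continuous up to $t=0$ and that $|z'|\le CR$.
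\end{proof}

We define
\begin{equation}\label{def-h}
h(\epsilon)=\epsilon^2+\max\big\{|g(\tau)|:\ 0\le\tau\le3\lambda^{1/k}\max R^2\big\},
\end{equation}
which tends to zero with $\epsilon$.

\begin{lemma}\label{l-g}
For small $\delta$, at every point $t$ where $|z(t)|\le R(t)/2$, one has
\[
|G(\delta,z)|\le C\big(h(\epsilon)+|z|^2/R^2\big)R^p.
\]
\end{lemma}

\begin{proof}
Let $\Lambda=\sup|R'|/R$. Both $\hat\zeta=\hat w/R$ and $\zeta=(\hat w+z)/R$ lie in the rectangle
\[
\mathcal K=[\tfrac12,\tfrac32]\times[-\Lambda-\tfrac12,\Lambda+\tfrac12].
\]
If $\delta_0$ is small, then $\zeta_1^2-\delta\zeta_2^2\ge1/8$ on $[0,\delta_0]\times\mathcal K$, so $F_\delta(\zeta)$ is smooth in $(\delta,\zeta)$ near this compact convex set. Since $F_\delta$ is homogeneous of degree $p$,
\begin{equation}\label{homog}
\begin{gathered}
R^{-p}G=g(\tau)F_\delta(\zeta)+\big[F_\delta(\zeta)-F_0(\hat\zeta)-DF_0(\hat\zeta)(\zeta-\hat\zeta)\big],\\
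\tau=\lambda^{1/k}R^2(\zeta_1^2-\delta\zeta_2^2).
\end{gathered}
\end{equation}
The first term is $O(h(\epsilon))$. The bracket is $O(\delta+|\zeta-\hat\zeta|^2)$ by Taylor's formula.
\end{proof}

\subsection{Proof of Theorem~\ref{t1}}

Let $T(\delta,z)=\Gamma G(\delta,z)$. By the two lemmas,
\begin{equation}\label{T}
\|T(\delta,z)\|_{X^1}\le C_0\big(h(\epsilon)+\|z\|_X^2\big)\qquad\text{if }\|z\|_X\le\tfrac12.
\end{equation}
Put $\rho=2C_0h(\epsilon)$. Choose $\omega_0\in(m/2,m)$ so that $\delta\le\delta_0$, $\rho\le1/2$, and $\rho^2\le h(\epsilon)$ for $\omega\in(\omega_0,m)$. Then $T(\delta,\cdot)$ maps $\mathcal B=\{z\in X:|z|\le\rho R\}$ into itself.

We regard $\mathcal B$ as a closed convex subset of the space of bounded continuous functions, with the \emph{unweighted} supremum norm. If $z_j\to z$ in $\mathcal B$, then $G(\delta,z_j)\to G(\delta,z)$ in $L^1(0,\infty)$ by dominated convergence. The kernel $\Gamma$ is bounded, so $T(\delta,\cdot)$ is continuous. By \eqref{T}, its image is uniformly Lipschitz and decays uniformly at infinity, hence is precompact. The Schauder theorem gives a fixed point $z$. It solves \eqref{main}, and $\|z\|_{X^1}\le\rho$ by \eqref{T}.

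It remains to return to the original variables. For $t\ge0$ we have
\begin{equation}\label{back}
W=M_\epsilon w,\qquad \tilde W=M_\epsilon z+(M_\epsilon-M_0)\hat w,\qquad
M_\epsilon=\mu^{-\frac1{2k}}\operatorname{diag}(1,\mu^{-1}).
\end{equation}
The matrix $M_\epsilon$ is smooth in $\epsilon^2$. Therefore
\begin{equation}\label{all}
|\tilde W|+|\p_t\tilde W|\le Ch(\epsilon)R(t),\qquad t\ge0.
\end{equation}
Since $U(0,\epsilon)=0$, the extension of $W$ to $\R$ by parity is continuous. Now \eqref{all} and \eqref{r-bounds} give the estimates in parts 1 and 3.

The function $\phi_\omega$ is continuous on $\R^n$ and $C^1$ away from the origin. There $|\nabla\phi_\omega|\le C(|v'|+|u'|+|u|/r)$, which is bounded and decays exponentially. So $\phi_\omega\in H^1$, and the equation holds on all of $\R^n$. This completes part 1.

Since $w/R\in\mathcal K$, we have $V\asymp R$ and $|U|\le(2\Lambda+1)V/m$. Thus $\epsilon_1|U|\le V/2$ for small $\epsilon_1$. For $\epsilon<\epsilon_1$ this gives $|u|\le v/2$, hence $v^2-u^2\ge(v^2+u^2)/2$, which is part 2. Part 4 follows from $|\phi_\omega(x)|\asymp\epsilon^{1/k}R(\epsilon|x|)$.

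Under the assumption of part 5, $g(\tau)=O(|\tau|^{K-k})$. Then \eqref{def-h} gives $h(\epsilon)\le C(\epsilon^2+\epsilon^{2(K-k)/k})\le C\epsilon^{2\varkappa}$. \qed

\section{Uniqueness and regularity. The case $f\in C^1$}\label{s-c1}

From now on we assume \eqref{f-c1}. In terms of $g$, this gives
\begin{equation}\label{g-c1}
|g(\tau)|+|\tau g'(\tau)|\le C\tau^{K-k},\qquad 0<\tau\le1.
\end{equation}
A dot denotes the derivative in $\delta$.

\subsection{Dependence on the parameter}

\begin{lemma}\label{l-c1}
There is $\rho_0>0$ such that, for small $\delta>0$, the map $T(\delta,\cdot)$ has exactly one fixed point $z(\delta)$ with $\|z\|_X<\rho_0$. The map $\delta\mapsto z(\delta)\in X^1$ is $C^1$, with
\[
\|z\|_{X^1}\le C\delta^\varkappa,\qquad \|\dot z\|_{X^1}\le C\delta^{\varkappa-1}.
\]
If $K>2k$, then $\dot z\to\Gamma\xi_*$ in $X^1$ as $\delta\to0$, where
\[
\xi_*=\p_\delta F_\delta(\hat w)\big|_{\delta=0}=\big(-kR^{2k-1}(R')^2,\ R^{2k}R'\big).
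\]
\end{lemma}

\begin{proof}
Consider the expression for $R^{-p}G$ in \eqref{homog} as a function of independent variables
\[
(\delta,\zeta,\hat\zeta,R)\in(0,\delta_0]\times\mathcal K\times\mathcal K\times[0,\max R].
\]
Differentiating $g(\tau)$ produces $\tau g'(\tau)$ times $\p_\zeta\log\tau=O(1)$ or $\p_\delta\log\tau=O(1/\delta)$, and these two factors do not depend on $R$. By \eqref{g-c1}, the derivatives in $(\delta,\zeta)$ are continuous up to $R=0$. They are thus uniformly continuous when $\delta$ stays away from zero. It follows that $(\delta,z)\mapsto R^{-p}G(\delta,z)$ is $C^1$ from $(0,\delta_0)\times\{\|z\|_X<1/2\}$ to the bounded continuous functions.

By \eqref{gain}, $T$ is $C^1$ with values in $X^1$. Since $\tau^{K-k}\le C\delta^{K/k-1}$, differentiation of \eqref{homog} gives
\begin{equation}\label{dT}
\|D_zT\|_{X\to X^1}\le C\big(\delta^\varkappa+\|z\|_X\big),\qquad
\|\p_\delta T-\Gamma\xi_*\|_{X^1}\le C\big(\delta^{K/k-2}+\delta+\|z\|_X\big).
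\end{equation}
Choose $\rho_0<1/2$ so that the first bound is at most $1/2$ for $\|z\|_X<\rho_0$ and small $\delta$. This ball then contains at most one fixed point. Section~\ref{s-c} provides one, with $\|z\|_{X^1}\le C\delta^\varkappa$.

By the implicit function theorem, $z(\delta)$ is $C^1$ in $X$. It is then $C^1$ in $X^1$, because $z=T(\delta,z)$. The claims about $\dot z$ follow from \eqref{dT} and $\dot z=\p_\delta T+D_zT\,\dot z$.
\end{proof}

\subsection{Uniqueness}

By \eqref{all}, our wave satisfies $|\tilde W|\le\eta e^{-\gamma|t|}$ for any given $\eta>0$ once $\epsilon$ is small. Conversely, take any solitary wave \eqref{ansatz} with this bound. By \eqref{back}, it yields an admissible solution $z$ of \eqref{main} with
\[
|z(t)|\le C(\eta+\epsilon^2)e^{-\gamma t}\le1,
\]
provided that $\eta$ and $\epsilon$ are small. We show that $z$ is the fixed point from Lemma~\ref{l-c1}.

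Let $\theta=\min(1,2k)$. Where $|z|\le R/2$ we apply Lemma~\ref{l-g}, noting that $R^{p-2}|z|^2\le C|z|^{1+\theta}$ there. Where $|z|>R/2$, each term of $G$ is $O(|z|^p)$. Hence, for all $t\ge0$,
\[
|G(\delta,z)|\le Ch(\epsilon)R^p+C|z|^{1+\theta}.
\]
In particular $G$ is integrable, and $z=T(\delta,z)$ by Lemma~\ref{l-green}.

For $\nu>0$, the number $E_\nu=\sup|z|/(R+\nu)$ is finite. From \eqref{kernel} we have $|\Gamma(t,s)|\le C(R(t)+\nu)/(R(s)+\nu)$, so
\[
E_\nu\le C\int_0^\infty\frac{|G(\delta,z)|}{R+\nu}\,ds
\le Ch(\epsilon)+CE_\nu\int_0^\infty|z|^\theta\,ds
\le Ch(\epsilon)+C(\eta+\epsilon^2)^\theta E_\nu,
\]
with $C$ independent of $\nu$. For small $\eta$ and $\epsilon$ we absorb the last term and let $\nu\to0$. This gives $\|z\|_X\le Ch(\epsilon)<\rho_0$, as required.

\subsection{Proof of Theorem~\ref{t2}~(1)}

We have $d\delta/d\epsilon=O(\epsilon)$ and $\p_\epsilon M_\epsilon=O(\epsilon)$. By Lemma~\ref{l-c1} and \eqref{back}, the map $\epsilon\mapsto\tilde W\in X^1$ is $C^1$ and $\|\p_\epsilon\tilde W\|_{X^1}\le C\epsilon^{2\varkappa-1}$. This implies the first estimate in \eqref{derivs}.

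Differentiating \eqref{ansatz} at fixed $r$ and writing $t=\epsilon r$, we find
\[
\p_\epsilon v=\epsilon^{\frac1k-1}\Big(\frac1k\hat V+t\hat V'+O\big(\epsilon^{2\varkappa}\br tR\big)\Big),\qquad
\p_\epsilon u=O\big(\epsilon^{\frac1k}\br tR\big).
\]
Since $\p_\omega=-(\omega/\epsilon)\p_\epsilon$, the second formula in \eqref{derivs} follows, with
\[
c=m^2|\mathbb S^{n-1}|\int_0^\infty\Big(\frac1k\hat V+t\hat V'\Big)^2t^{n-1}\,dt>0.
\]
The same bounds and dominated convergence show that $\omega\mapsto\phi_\omega$ is $C^1$ in $L^2$.

Let $\Phi(\psi)=f(\bar\psi\psi)\beta\psi$. By Theorem~\ref{t1}~(2), $\Phi$ is $C^1$ near each value $\psi=\phi_\omega(x)$, and there $|D\Phi|\le|f(\tau)|+4|\tau f'(\tau)|\le C$, with $\tau=\bar\psi\psi$. By the chain rule and dominated convergence, $\Phi(\phi_\omega)$ belongs to $H^1$ and is $C^1$ in $\omega$ with values in $L^2$. Now
\[
\phi_\omega=D_m^{-1}\big(\omega\phi_\omega+\Phi(\phi_\omega)\big),
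\]
and $D_m^{-1}:H^s\to H^{s+1}$ is bounded. Hence $\phi_\omega\in H^2$, and $\omega\mapsto\phi_\omega$ is $C^1$ in $H^1$. \qed

\section{The Vakhitov--Kolokolov condition}\label{s-vk}

We prove Theorem~\ref{t2}~(2). In this section, $\int$ denotes integration over $(0,\infty)$ against $t^{n-1}dt$. The charge equals
\[
Q=|\mathbb S^{n-1}|\,\lambda^{\frac1k-\frac n2}\mu^{-\frac n2}I,\qquad I=\int(a^2+\delta b^2),
\]
and therefore
\begin{equation}\label{logQ}
\frac{\dot Q}Q=\Big(\frac1k-\frac n2\Big)\frac1{\delta(1+\delta)}+\frac n{2(1+\delta)}+\frac{\dot I}I.
\end{equation}
By Lemma~\ref{l-c1}, $I\to\int R^2$ and $\dot I=O(\delta^{\varkappa-1})=o(1/\delta)$. If $k\ne2/n$, the first term of \eqref{logQ} dominates. As $d\delta/d\omega<0$, this gives the stated signs.

Let $k=2/n$ and $K>4/n=2k$. The first term of \eqref{logQ} vanishes, so it suffices to show that $\dot I$ has a positive limit. With $y=\Gamma\xi_*$, Lemma~\ref{l-c1} gives
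\[
\lim_{\delta\to0}\dot I=\int(R')^2+\int(2R,0)\cdot y.
\]
The function $R_s(t)=s^{1/k}R(st)$ solves $-\Delta R_s+s^2R_s=R_s^p$. Differentiating at $s=1$, we see that $S=R/k+tR'$ and $Z=(S,-S')$ satisfy $AZ=(-2R,0)$.

We may move $A$ from $Z$ to $y$ by integration by parts. Indeed, the boundary term $t^{n-1}Z\cdot Jy$ decays at infinity, and it vanishes at zero because the second components of $Z$ and $y$ do. Thus
\begin{align*}
\int(2R,0)\cdot y=-\int Z\cdot\xi_*
&=\int\big(kR^{2k-1}(R')^2S+R^{2k}R'S'\big)\\
&=\frac12\,\frac d{ds}\Big|_{s=1}\int R_s^{2k}(R_s')^2=2\int R^{2k}(R')^2>0,
\end{align*}
since $\int R_s^{2k}(R_s')^2$ is proportional to $s^{4+2/k-n}=s^4$. This finishes the proof of Theorem~\ref{t2}. \qed

\appendix
\section{The NLS groundstate and its linearization}\label{s-nls}

We quote three classical results. In the first two, $k$ is as in Section~\ref{s-results}.
\begin{itemize}
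\item[(a)] Equation \eqref{nls} has a unique positive radial solution $R\in C^2(\R^n)\cap H^1(\R^n)$, and it decays exponentially \cite{BL,BGK,Kwong}.
\item[(b)] The kernel of $L_+=-\Delta+1-pR^{2k}$ in $L^2(\R^n)$ is spanned by $\p_1R,\dots,\p_nR$. In particular, it contains no nonzero radial function (even function, if $n=1$). See \cite{Weinstein,Kwong} or \cite[Lemma 2.1]{CGNT}.
\item[(c)] If $q$ is continuous and integrable on $[1,\infty)$, then $\chi''=(1+q)\chi$ has solutions $\chi_\pm$ with $e^{\mp t}(\chi_\pm,\chi_\pm')\to(1,\pm1)$ as $t\to\infty$. This is a special case of Levinson's theorem \cite[Chapter 3, Theorem 8.1]{CL}.
\end{itemize}

\begin{lemma}\label{l-nls}
Let $d=(n-1)/2$. For $t\ge0$,
\begin{equation}\label{r-bounds}
R(t)\asymp\br t^{-d}e^{-t},\qquad |R'|+|R''|\le CR.
\end{equation}
The radial equation $L_+y=0$ has solutions $y_0,y_1$ on $(0,\infty)$ such that $y_0$ is unbounded, $y_0\in C^1([0,\infty))$, $y_0(0)=1$, $y_0'(0)=0$, and
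\begin{gather}
t^{n-1}(y_0'y_1-y_0y_1')=1,\label{wronskian}\\
|y_0|+|y_0'|\le C\br t^{-d}e^t,\qquad t^{n-1}\big(|y_1|+|y_1'|\big)\le C\br t^{d}e^{-t}.\label{y-bounds}
\end{gather}
\end{lemma}

\begin{proof}
For a constant $c$, the substitution $y=t^{-d}\chi$ turns the radial equation $-\Delta y+y=cR^{2k}y$ into the equation in (c), with $q=d(d-1)t^{-2}-cR^{2k}$. So there is a basis of solutions with $(y_\pm,y_\pm')\sim t^{-d}e^{\pm t}(1,\pm1)$ at infinity. For $c=1$, the bounded positive solution $R$ is a positive multiple of $y_-$. This and \eqref{nls} give \eqref{r-bounds}.

Now let $c=p$. We obtain $y_0$ by iteration from the Volterra equation
\[
y_0(t)=1+\int_0^t\!\!\int_0^s(r/s)^{n-1}\big(1-pR(r)^{2k}\big)y_0(r)\,dr\,ds.
\]
By (b), it is not a multiple of $y_-$. Hence it is unbounded, and the constant $t^{n-1}(y_0'y_--y_0y_-')$ is nonzero. We take for $y_1$ the multiple of $y_-$ that satisfies \eqref{wronskian}.

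In \eqref{y-bounds}, only the bound on $y_1$ near zero remains to be checked. There $(y_1/y_0)'=-t^{1-n}/y_0^2$, so $y_1=O(t^{1-n})$. Then $y_1'=O(t^{1-n})$ by \eqref{wronskian}.
\end{proof}

\end{document}
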